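# The two-dimensional Fermi liquid at next-to-next-to-leading order: finite-range and quasiparticle corrections to the energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state energy of the weakly coupled Fermi gas in two dimensions is known to three orders in the coupling $\alpha$ for zero-range forces, while its finite-range terms are known only at leading order. Here the effective-range and p-wave terms are each carried two orders further, and the three-body term one order further. The range term is found to be multiplied by $1+2.947\alpha+0.508\alpha^2$ for two components, which more than halves it at $\alpha=-0.2$. The universal third-order energy is also extended from the ground state to small deformations of the Fermi surface, by computing the complete Landau function. This gives the effective mass, the spin susceptibility and the leading thermal correction to third order. The quasiparticle residue is obtained to the same order. All coefficients are found in closed form, for any number of components.

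## 1. Introduction

Ultracold atoms in strongly anisotropic traps realize a Fermi gas in two dimensions with tunable interactions. At weak coupling its properties are expansions in $\alpha=-1/\log(k_Fa_2)$, where $k_F$ is the Fermi momentum and $a_2$ the scattering length. There are further corrections in powers of $k_F^2R^2$, where $R$ is the range of the force. These matter in experiments, because the confinement itself generates a large effective range [1].

The second-order energy goes back to Refs. [2,3], and a matching rigorous upper bound has recently been proved [4]. Beane, Bertaina, Farrell and Marshall [5] used effective field theory (EFT) to obtain the complete third order, whose ladder and ring parts also occur in Kaiser's resummations [6,7]. They also gave the leading effective-range, p-wave and three-body terms. Beyond that order, range effects have been studied through exact relations [8], simulations [9] and approximate resummations [1].

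The energy of excited states is governed by the Landau function, which was found at second order in Ref. [3]. The effective mass and residue at that order are discussed in Ref. [10]. Kane [11] has recently taken the equal-spin amplitude of the two-component gas to third order, keeping the opposite-spin amplitude at second order. No priority is claimed here for the former. Both are needed at third order for the effective mass and the susceptibility. In three dimensions, the closest calculations are those of quasiparticle properties in Ref. [12] and of finite-range ladders in Ref. [13].

The aim of this paper is to improve the energy of Ref. [5] in two ways. The first is to bring all two-body terms of relative size $k_F^2R^2$ from leading order (LO) to next-to-next-to-leading order (NNLO). The second is to obtain the full NNLO Landau function, of which the universal energy of Ref. [5] is one angular moment. The universal $O(\alpha^4)$ term of the ground-state energy is not computed.

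Sec. 2 fixes the EFT conventions, and Sec. 3 reduces the in-medium integrals to elementary ones. The Landau function and the residue are derived in Sec. 4, and the nonuniversal terms in Sec. 5. The results are collected in Sec. 6, and Sec. 7 concludes.

## 2. Effective field theory conventions

The conventions are those of Ref. [5]. Fermions of mass $M$ with $g$ components interact through a three-body term $D_0(\psi^\dagger\psi)^3/6$ and the two-body potential

$$V({\bf k}',{\bf k})=C_0+\tfrac12C_2(k^2+k'^2)+C_2'\,{\bf k}\cdot{\bf k}' . \tag{1}$$

The couplings are matched to

$$\cot\delta_0=\frac1\pi\log(k^2a_2^2)+\sigma_2k^2+\dots,\qquad k^2\cot\delta_1=-\frac1{\sigma_p}+\dots \tag{2}$$

The matching conditions of Ref. [5] then give the bare dimensionless couplings

$$\alpha_0=\frac{MC_0}{2\pi}=\frac{\alpha}{1-\alpha\log\Lambda},\qquad u_s=\frac{MC_2k_F^2}{2\pi}=r\alpha_0^2,\qquad u_p=\frac{MC_2'k_F^2}{2\pi}=\frac4\pi\sigma_pk_F^2, \tag{3}$$

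where $r=\pi\sigma_2k_F^2/2$.

Dimensional regularization is used, so power divergences vanish, and $\log\Lambda$ stands for the $\overline{MS}$ pole plus $\log(\mu/k_F)$. Each logarithmic divergence below multiplies a product of densities, with a coefficient independent of the dimension. It may therefore be evaluated with a sharp cutoff $\Lambda k_F$ on the large loop momentum.

For $\alpha<0$ all results refer to the Fermi liquid part of the energy. The exponentially small pairing energy is added separately, as in Ref. [5].

## 3. Finite-density technology

### 3.1 The energy as a functional of the occupation numbers

Set $2M=k_F=1$, and write $\int_k=\int d^2k/\pi$ and $\int_Q=\int d^2q\,d\nu/(2\pi^2)$. For occupation numbers $n_a({\bf k})$, the particle-hole and particle-particle bubbles are

$$\Pi_{ab}=\int_k\frac{n_a({\bf k})-n_b({\bf k+q})}{({\bf k+q})^2-k^2-i\nu},\qquad L_{ab}=\int_k\frac{1-n_a({\bf k})-n_b({\bf q-k})}{k^2+({\bf q-k})^2-2-i\nu}-\log\Lambda . \tag{4}$$

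A $C_0$ tadpole shifts the energies of one component by a constant. This shift cancels in every energy denominator, whatever the $n_a$. Through third order only ladders and rings remain [5,14], and the energy density in units of $M/2\pi$ is

$$\begin{aligned}e=\sum_a\int_kk^2n_a&+\sum_{a<b}\int_Q\Big[\alpha L_{ab}-\frac{\alpha^2}2L_{ab}^2+\frac{\alpha^3}3L_{ab}^3-\frac{\alpha^3}3\Pi_{ab}^3\Big]\\&+\alpha^3\sum_{a<b<c}\int_Q\Pi_{aa}\Pi_{bb}\Pi_{cc}.\end{aligned} \tag{5}$$

Ladder integrals carry the usual factor $e^{i\nu0^+}$. In the balanced gas, a term $\bar e$ for each pair $a<b$ adds $(g-1)\bar e$ to $E/(N\varepsilon_{FG})$, where $\varepsilon_{FG}=k_F^2/4M$.

### 3.2 A conformal variable

Define $w$, with $|w|\le1$, by

$$\frac{q^2-i\nu}{q}=w+\frac1w . \tag{6}$$

Variables of this kind are familiar from particle-hole loops in two dimensions [15,16]. The useful fact here is that one variable simplifies both bubbles and the propagator at once.

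For $|{\bf k}|=1$, let $P_{\bf k}(Q)=[({\bf k+q})^2-1-i\nu]^{-1}$. Angular harmonics are defined throughout by $h(\theta)=\sum_{\ell}h_{|\ell|}e^{i\ell\theta}$. Those of $P_{\bf k}$, in the angle between ${\bf k}$ and ${\bf q}$, are

$$P_\ell=\frac{(-w)^\ell\,w}{q(1-w^2)},\qquad P_0=\frac{\partial\log w}{\partial(i\nu)} . \tag{7}$$

The two terms of $\Pi$ integrate to $w/q$ and $\bar w/q$. Since $q=(1+|w|^{-2})\,{\rm Re}\,w$,

$$\Pi=\frac{2x}{1+x},\qquad x=|w|^2 . \tag{8}$$

For $L$, introduce the squared relative momentum

$$\kappa^2=1+\frac{i\nu}2-\frac{q^2}4=-\frac{(q-2w)(2-qw)}{4w}. \tag{9}$$

The vacuum part of $L$ is $-\frac12\log(-\kappa^2)$. Each occupation number subtracts

$$\int_0^1\frac{dy}{\sqrt{(2y-2-i\nu)^2-4q^2\kappa^2}}=-\frac12\log\Big(1-\frac{2w}q\Big),$$

so that

$$L=\log\frac2q+\frac12\log\frac{w(q-2w)}{2-qw}. \tag{10}$$

For two momenta on the Fermi surface at relative angle $\theta$, these formulas give

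$$\Pi({\bf k-k'},0)=1,\qquad L({\bf k+k'},0)=L_\theta\equiv-\log\cos(\theta/2).$$

The harmonics of $L_\theta$ are $\log2$ for $\ell=0$ and $(-1)^\ell/2\ell$ otherwise. By convolution,

$$(L_\theta^2)_0=\log^22+\frac{\pi^2}{12},\qquad (L_\theta^2)_1=-\log2-\frac12,\qquad (L_\theta^2)_2=\frac12\log2+\frac58 . \tag{11}$$

### 3.3 Ring integrals

Put $w=\sqrt x\,e^{i\phi}$ with $|\phi|<\pi/2$, and $c=\cos2\phi$. Then $q^2\Pi=(1+x)(1+c)$, and the Jacobian of Eq. (6) gives

$$\int_Qh=\int_0^1\frac{dx}{2x^2}\big\langle q^2|1-w^2|^2h\big\rangle_\phi=\int_0^1\frac{dx}{x\,\Pi^2}\big\langle(1+c)(1+x^2-2xc)\,h\big\rangle_\phi . \tag{12}$$

If $h$ depends only on $x$, the first form and Eq. (7) yield

$$\int_Qh\,|P_\ell|^2=\frac12\int_0^1dx\,x^{\ell-1}h,\qquad\int_Qh\,P_\ell^2=-\frac{\delta_{\ell0}}2\int_0^1dx\,h . \tag{13}$$

The second identity holds because $w^{2\ell+2}(1-\bar w^2)/(1-w^2)$ has average $-x^2\delta_{\ell0}$.

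### 3.4 Ladder integrals

Now let $h$ be built from $L$, its frequency derivative and $\kappa^2$, so that it is analytic away from real energies. The frequency contour closes around the two-hole cut, which exists only for $q=2\cos\vartheta<2$. Since $q\,d\nu\,P_\ell^2=-iw^{2\ell}dw/(1-w^2)$,

$$I_\ell[h]\equiv\int_Qh\,P_\ell^2=-\frac2\pi\int_0^2dq\ {\rm Im}\int_{w_0}^{e^{i\vartheta}}\frac{h\,w^{2\ell}\,dw}{1-w^2}. \tag{14}$$

Here $w_0$ is any point of the interval $(0,q/2)$, on which $h$ is real.

If $h$ is integrable at $w=0$, the path can be taken radial, $w=te^{i\vartheta}$. The $q$ integral then becomes an average over the unit circle $\zeta=e^{2i\vartheta}$:

$$I_\ell[h]=-\int_0^1dt\,\Big\langle h\,(t^2\zeta)^\ell\,\frac{1-\zeta}{1-t^2\zeta}\Big\rangle_\zeta . \tag{15}$$

On this path

$$L=\frac12\log\frac{4t\,[1+(1-2t)\zeta]}{(1+\zeta)(2-t-t\zeta)}-\frac12\log\Big(1+\frac1\zeta\Big). \tag{16}$$

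The first term is analytic in the unit disk. Its value at the origin is $l_0=\frac12\log[4t/(2-t)]$, which satisfies

$$\int_0^1l_0\,dt=0,\qquad\int_0^1t\,l_0\,dt=\frac12(1-\log2).$$

Expanding the second term in $1/\zeta$ shows that, for $F$ analytic in the disk,

$$\langle F\rangle_\zeta=F(0),\qquad\langle LF\rangle_\zeta=l_0F(0)+\frac12\int_0^1\frac{ds}s\,[F(-s)-F(0)] . \tag{17}$$

In particular, $I_\ell[1]=-\delta_{\ell0}$.

## 4. Weakly coupled Fermi gas: universal corrections

### 4.1 The Landau function at NNLO

The Landau function, in units of $2\pi/M$, is defined by [17]

$$\delta e=\sum_a\int_k\epsilon(k)\,\delta n_a+\frac12\sum_{a,b}\int_k\int_{k'}f_{ab}(\theta)\,\delta n_a({\bf k})\,\delta n_b({\bf k}') . \tag{18}$$

Each derivative with respect to $n$ opens one line and puts it on the Fermi surface. Opening one line of a bubble gives

$$\frac{\delta\Pi_{ab}}{\delta n_a}=P_{\bf k}(Q),\qquad\frac{\delta\Pi_{ab}}{\delta n_b}=P_{\bf k}(-Q),\qquad\frac{\delta L_{ab}}{\delta n_{a}}=\frac{\delta L_{ab}}{\delta n_{b}}=-P_{-\bf k}(Q).$$

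Opening both lines turns $\int_QhL$ into $h({\bf k+k'},0)$, and $\int_Qh\Pi$ into $-h({\bf k'-k},0)$.

Denote distinct components by $\uparrow\downarrow$ and equal ones by $\uparrow\uparrow$. These rules, applied to Eq. (5), give

$$\begin{aligned}f_{\uparrow\downarrow}&=\alpha+\alpha^2(1-L_\theta)+\alpha^3\big[L_\theta^2+2A+1-2B+2(g-2)(B+B')\big],\\ f_{\uparrow\uparrow}&=(g-1)\big\{\alpha^2+\alpha^3[2A-2B'-(g-2)]\big\},\end{aligned} \tag{19}$$

where

$$A=\int_QL\,P_{\bf k}P_{\bf k'},\qquad B=\int_Q\Pi\,P_{\bf k}(Q)P_{\bf k'}(-Q),\qquad B'=\int_Q\Pi\,P_{\bf k}P_{\bf k'} .$$

Two-loop vertices of this type also govern Kohn–Luttinger pairing [18].

Since $P_{\bf k}(-Q)=\overline{P_{-\bf k}(Q)}$, Eq. (13) gives

$$B'=\log2-1,\qquad B_\ell=(-1)^\ell\int_0^1\frac{x^\ell\,dx}{1+x}.$$

Summing the harmonics, for $|\theta|<\pi$,

$$B=\int_0^1\frac{(1-x)\,dx}{1+2x\cos\theta+x^2}=\frac\theta2\cot\frac\theta2+L_\theta-\log2 . \tag{20}$$

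The harmonics $A_\ell=I_\ell[L]$ follow from Eqs. (15) and (17). For $\ell\geq1$ one substitutes $y=t^2s$ and integrates over $t$. The results are

$$\begin{aligned}A_0&=-\frac12\int_0^1dt\,\frac{1-t^2}{t^2}\log(1+t^2)=\log2-1,\\ A_{\ell}&=-\frac{(-1)^\ell}2\int_0^1dy\,y^{\ell-1}\frac{1-y}{1+y}=B_\ell-(L_\theta)_\ell\qquad(\ell\ge1).\end{aligned} \tag{21}$$

Hence $A=\frac\theta2\cot\frac\theta2-1$, and the NNLO Landau function is

$$\boxed{\begin{aligned}f_{\uparrow\downarrow}&=\alpha+\alpha^2(1-L_\theta)+\alpha^3\Big[L_\theta^2-2L_\theta+2\log2-1+2(g-2)\Big(\frac\theta2\cot\frac\theta2+L_\theta-1\Big)\Big],\\ f_{\uparrow\uparrow}&=(g-1)\Big\{\alpha^2+\alpha^3\Big[\theta\cot\frac\theta2-2\log2-(g-2)\Big]\Big\}.\end{aligned}} \tag{22}$$

The Cooper logarithms at $\theta=\pi$ are integrable, so every harmonic is finite.

### 4.2 Two sum rules

Let $f^s=f_{\uparrow\uparrow}+(g-1)f_{\uparrow\downarrow}$ and $f^a=f_{\uparrow\uparrow}-f_{\uparrow\downarrow}$. A rigid shift of the Fermi sea leaves the interaction energy unchanged, and a change of its radius measures the compressibility. This gives Landau's relations [17]

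$$\frac M{M^*}=1-f_1^s,\qquad\frac1g\frac{d^2e}{d(k_F^2)^2}=1+f_0^s-f_1^s . \tag{23}$$

Write $e=\frac g2k_F^4[1+(g-1)(\alpha+c_2\alpha^2+c_3\alpha^3)]$ and use $d\alpha/d\log k_F^2=\alpha^2/2$. Inserting Eq. (22) in the second relation gives

$$c_2+\tfrac34=\tfrac32-\log2,$$

$$c_3+\tfrac32c_2+\tfrac14=\log^22+\tfrac{\pi^2}{12}-\log2-\tfrac12+(g-2)(2\log2-1).$$

Therefore

$$c_2=\frac34-\log2,\qquad c_3=\log^22+\frac{\pi^2}{12}+\frac52\log2-\frac{23}8+(g-3)(2\log2-1). \tag{24}$$

The first four terms of $c_3$ add up to $0.160788$. This reproduces the value $0.16079$ obtained by numerical integration in Ref. [5].

A second test is the Pauli principle. In each harmonic, the forward scattering amplitude is the matrix $f-f^2+f^3$ in component space. Its equal-spin element must vanish at $\theta=0$, which requires

$$f_{\uparrow\uparrow}(0)-(g-1)\big[\alpha^2+2(1-\log2)\alpha^3\big]+(g-1)(g-2)\alpha^3=0 .$$

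Eq. (22) satisfies this for every $g$.

### 4.3 The quasiparticle residue

Opening a single line of Eq. (5) gives the self-energy. With $G(K)=(i\omega+1-k^2)^{-1}$,

$$\Sigma(K)=(g-1)\int_Q\big[(\alpha-\alpha^2L+\alpha^3L^2)\,G(Q-K)-(g-3)\alpha^3\Pi^2G(K+Q)\big].$$

After the external frequency is shifted into the bubbles, $Z^{-1}=1-\partial\Sigma/\partial(i\omega)$ becomes

$$Z^{-1}=1+(g-1)\int_QP_0\,\frac\partial{\partial(i\nu)}\big[-\alpha^2L+\alpha^3L^2+(g-3)\alpha^3\Pi^2\big]. \tag{25}$$

By Eq. (7), $\partial\log x/\partial(i\nu)=P_0-\bar P_0$. Eq. (13) then gives for the ring integral

$$-\frac12\int_0^1dx\,(1+x)\frac{d\Pi^2}{dx}=2-4\log2 .$$

For the ladders, $\partial L/\partial(i\nu)=P_0Y$ with

$$Y=t\,\partial_tL=\frac1{2-t-t\zeta}-\frac{t\zeta}{1+(1-2t)\zeta},$$

so that $I_0[Y]=-\log2$.

To find $I_0[LY]$, use Eq. (17) with $F=Y(1-\zeta)/(1-t^2\zeta)$. The first term gives $\int_0^1l_0\,dt/(2-t)=\log^22-\pi^2/24$. In the second, partial fractions give

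$$\int_0^1\frac{ds}s[F(-s)-F(0)]=\frac2{1-t}\Big[\frac{t\log2t}{2t-1}-\frac{\log(1-t/2)}{t(2-t)}-\frac{1+t}t\log(1+t^2)\Big].$$

The $t$ integral of this expression is $\pi^2/6-2\log^22$, where the values

$${\rm Li}_2(\tfrac12)=\tfrac{\pi^2}{12}-\tfrac12\log^22,\qquad{\rm Re\,Li}_2(\tfrac{1+i}2)=\tfrac{5\pi^2}{96}-\tfrac18\log^22$$

have been used. Thus $I_0[LY]=-\pi^2/24$, and

$$Z^{-1}=1+(g-1)\Big\{\alpha^2\log2-\alpha^3\Big[\frac{\pi^2}{12}+(g-3)(4\log2-2)\Big]\Big\}+O(\alpha^4). \tag{26}$$

## 5. Weakly coupled Fermi gas: nonuniversal corrections

At NNLO one needs all diagrams with one $C_2$ or $C_2'$ vertex and up to two $C_0$ vertices. Apart from $C_0$ tadpole insertions, which again vanish, there are three classes:

- the ladders;
- the third-order ring;
- the second-order diagram with a $C_2$ or $C_2'$ tadpole on one line.

### 5.1 Ring and tadpole diagrams

Up to a constant, the tadpole changes the dispersion from $k^2$ to $(1+m)k^2$, with $m=[(g-1)u_s+(g+1)u_p]/4$. The bare second-order energy per pair is $-\alpha^2J_0/2$, where $J_0=\int_Q\Pi^2$. It contains one energy denominator, so it changes by $m\alpha^2J_0/2$.

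For the ring, write the derivative part of Eq. (1) as $u_-({\bf k-k'})^2+u_+({\bf k+k'})^2$, with $u_\pm=(u_s\pm u_p)/4$. Let ${\bf p}$ and ${\bf p}'$ be the mean momenta in two adjacent bubbles. The antisymmetrized vertices in the singlet channel and in the $g^2-1$ adjoint channels are

$$\begin{aligned}V_{\rm sing}&=(g-1)\alpha+(gu_--u_+)q^2+(gu_+-u_-)({\bf p-p'})^2,\\ V_{\rm adj}&=-\alpha-u_+q^2-u_-({\bf p-p'})^2 .\end{aligned} \tag{27}$$

Each channel contributes $\frac16\int_Q{\rm tr}(V\Pi)^3$ to $e$.

Three weighted bubbles are needed. Let $p_\parallel$ and $p_\perp$ be the components of ${\bf p}$ along and across ${\bf q}$, and let $y=i\nu/2q$. Dividing by the denominator $2q(p_\parallel-y)$ shows that the weights $p_\parallel$ and $p_\parallel^2$ give $y\Pi$ and $y^2\Pi+\frac12$. The weight $p_\perp^2$ gives

$$\Pi_\perp=\frac{{\rm Re}(3w-w^3)}{6q}=\frac\Pi{12}\,[3-x(2c-1)] .$$

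The factor $({\bf p-p'})^2$ therefore turns two bubbles into $\Pi(1+2\Pi_\perp)$.

Expanding to first order in $u_\pm$ and adding the tadpole term, one finds per pair

$$\bar e_{\rm ring+tad}=\frac{\alpha^2}4\Big\{u_s\Big[(g-3)(J_1+J_2)+\frac{g-1}2J_0\Big]+(g+1)u_p\Big[J_2-J_1+\frac12J_0\Big]\Big\}, \tag{28}$$

where $J_1=\int_Qq^2\Pi^3$ and $J_2=J_0+2\int_Q\Pi^2\Pi_\perp$.

These integrals follow from Eq. (12), with the cutoff $q<\Lambda$ imposed as $x>\cos^2\phi/\Lambda^2$. The required averages are

$$\langle(1+c)\log\cos^2\phi\rangle_\phi=1-2\log2,\qquad\langle(1+c)^2\log\cos^2\phi\rangle_\phi=\tfrac74-3\log2 .$$

One obtains

$$\begin{aligned}J_0&=2\log2\Lambda-1+\int_0^1(x-1)\,dx=2\log2\Lambda-\frac32,\\ J_1&=3\log2\Lambda-\frac74+\frac12\int_0^1(3x^2-x-1)\,dx=3\log2\Lambda-2,\\ J_2&=J_0+\frac13\int_0^1\frac{3-3x+4x^2}{1+x}\,dx=J_0+\frac{10\log2-5}3 .\end{aligned} \tag{29}$$

Note that $J_0=2(\log\Lambda-c_2)$, in agreement with Eq. (24).

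### 5.2 P-wave corrections

A ladder containing both $C_2'$ and $C_0$ vanishes, because its loop integrand is odd in the relative momentum. The only correction is thus the $u_p$ term of Eq. (28), in which

$$J_2-J_1+\frac12J_0=\frac{10}3\log2-\frac{23}{12}. \tag{30}$$

The divergences of the ring and the tadpole have cancelled for all $g$.

### 5.3 Range corrections

One $C_2$ insertion in the ladder sum gives $u_s\int_QL^{(2)}/[1+\alpha_0(L+\log\Lambda)]$ per pair. Here $L^{(2)}$ is the bare bubble weighted by the squared relative momentum. As in three dimensions [13], its off-shell part leaves a term proportional to the density:

$$L^{(2)}=\kappa^2(L+\log\Lambda)-1 .$$

Polynomials in $\nu$ do not contribute to the contour integral, so

$$\bar e_{\rm lad}=-r\int_Q(\kappa^2+\alpha_0)\,\frac{\alpha}{1+\alpha L}.$$

Eq. (5) implies $\int_QL=1$ and $\int_QL^2=-2c_2$. With $K_j=\int_Q\kappa^2L^j$, this gives

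$$\bar e_{\rm lad}=r\big[\alpha^2K_1+\alpha^3(1-K_2)+\alpha^4(K_3+2c_2+\log\Lambda)\big]. \tag{31}$$

Each $K_j$ is a Galilean-invariant functional of the occupation numbers of two components. The argument behind Eq. (23) therefore gives $d^2K_j/d(k_F^2)^2=2(f_0^s-f_1^s)$, where now

$$f^s=j\sin^2(\theta/2)\,L_\theta^{j-1}+2j(j-1)\int_Q\kappa^2L^{j-2}P_{\bf k}P_{\bf k'} .$$

On the other hand, dimensional analysis gives $K_j(k_F)=k_F^6\int_Q\kappa^2(L-\log k_F)^j$. Equating the two second derivatives yields the recursion

$$6K_j-\frac{5j}2K_{j-1}+\frac{j(j-1)}4K_{j-2}=4j\Big(\sin^4\frac\theta2\,L_\theta^{j-1}\Big)_0+4j(j-1)U_{j-2}, \tag{32}$$

with $K_0=0$ and $U_n=I_0[\kappa^2L^n]-I_1[\kappa^2L^n]$. By Eq. (11), the angular averages for $j=1,2,3$ are

$$\frac38,\qquad\frac38\log2+\frac9{32},\qquad\frac38\Big(\log^22+\frac{\pi^2}{12}\Big)+\frac9{16}\log2+\frac{21}{64}.$$

Because $\kappa^2$ has a pole at $w=0$, the path in Eq. (14) is taken along a small arc $|w|=t_0$ and then radially outward. On the arc, $\kappa^2\simeq-q/2w$ and $L\simeq\frac12\log(2w/q)$. The arc contributes to $U_0$ and $U_1$, respectively,

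$$\frac1\pi\int_0^2q\,\vartheta\,dq=\frac12,\qquad\frac1{2\pi}\int_0^2q\,\vartheta\log\frac{2t_0}q\,dq=\frac14\log2t_0 .$$

The radial part is $\int_{t_0}^1\frac{dt}{4t}\langle L^nW\rangle_\zeta$, where

$$W=-4t\kappa^2(1-\zeta)=\frac{2-t}\zeta+(2t^2-5t)+(5t-2)\zeta+(t-2t^2)\zeta^2 .$$

By Eq. (16), the coefficients of $\zeta$, $\zeta^{-1}$ and $\zeta^{-2}$ in $L$ are $\frac t{2(2-t)}-t$, $-\frac12$ and $\frac14$. Hence

$$\langle LW\rangle_\zeta=(2t^2-5t)\,l_0+1-\frac{15}4t+\frac12t^2 .$$

The dependence on $t_0$ cancels, leaving $U_0=-\frac12$ and $U_1=-\frac58$. Eq. (32) then gives

$$K_1=\frac14,\qquad K_2=\frac12\log2-\frac1{12},\qquad K_3=\frac34\log^22+\frac{\pi^2}{16}+\frac74\log2-\frac{193}{96}. \tag{33}$$

The value of $K_1$ reproduces the LO range term of Ref. [5].

The divergences in Eqs. (28) and (31) add up to

$$\frac{r\alpha^4}4\,[\,5(g-3)+(g-1)+4\,]\log\Lambda=\frac32(g-2)\,r\alpha^4\log\Lambda . \tag{34}$$

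This vanishes at $g=2$, as it must, since no three-body counterterm exists there. The cancellation involves all three classes of diagrams.

### 5.4 Three-body effects

Let $d=MD_0k_F^2/8\pi^2$, so that the LO term is $(g-2)d/3$ per pair. Closing one line of the three-body vertex shifts $\alpha$ by $(g-2)d$. The only nonvanishing $D_0C_0$ diagram is the corresponding variation of the second-order energy, which gives

$$\bar e_{D_0}=\frac{g-2}3\,d\,\big[1+6\alpha(c_2-\log\Lambda)\big]. \tag{35}$$

The divergences in Eqs. (34) and (35) are both absorbed by $D_0$, which runs according to

$$\mu\frac{dD_0}{d\mu}=6\alpha D_0-\frac{18\pi^3}M\sigma_2\alpha^4 . \tag{36}$$

## 6. The equation of state and the contact

Adding Eqs. (28), (31) and (35) to the universal and LO p-wave terms gives

$$\boxed{\begin{aligned}\frac{E_{FL}}{N\varepsilon_{FG}}={}&1+(g-1)\big(\alpha+c_2\alpha^2+c_3\alpha^3\big)\\&+(g-1)\frac\pi8\sigma_2k_F^2\,\alpha^2\big[1+s_1\alpha+s_2\alpha^2\big]\\&+(g+1)\frac{\sigma_pk_F^2}\pi\big[1+(g-1)\,p_2\,\alpha^2\big]\\&+(g-1)(g-2)\frac{MD_0(k_F)k_F^2}{24\pi^2}\big[1+6c_2\alpha\big].\end{aligned}} \tag{37}$$

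Each line has corrections of the next order in $\alpha$, and terms of relative order $k_F^4R^4$ are omitted. In Ref. [5] the three square brackets are replaced by 1. The new coefficients are

$$\begin{aligned}s_1&=\frac{13}3-2\log2=2.94704,\\ s_2&=3\log^22+\frac{\pi^2}4-\frac{25}3\log2+\frac{19}8+(g-2)\Big(\frac{28}3\log2-\frac{71}{12}\Big)\\&=0.50753+0.55271\,(g-2),\\ p_2&=\frac{10}3\log2-\frac{23}{12}=0.39382 .\end{aligned} \tag{38}$$

For $g>2$, the division between the range and three-body terms refers to $\overline{MS}$ and to the operators of Sec. 2. For $g=2$ there is no scheme dependence.

As an application, harmonic confinement with frequency $\omega_z$ induces $\sigma_2=-\log2/(\pi M\omega_z)$ [1]. For $g=2$ and $\varepsilon_F=k_F^2/2M$, the correction to the strictly two-dimensional energy is then

$$\frac{\delta E_{FL}}{N\varepsilon_{FG}}=-\frac{\log2}4\,\frac{\varepsilon_F}{\omega_z}\,\alpha^2\big[1+2.94704\,\alpha+0.50753\,\alpha^2\big]. \tag{39}$$

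At $\alpha=-0.2$ the bracket is $1-0.589+0.020=0.43$. The LO result is thus too large by more than a factor of two, at a coupling where the universal series converges well.

Turning to excited states, Eqs. (22) and (23) give the universal effective mass

$$\frac{M^*}M=1+(g-1)\Big\{\frac{\alpha^2}2+\alpha^3\Big[\log2-\frac12-2(g-2)(1-\log2)\Big]\Big\}+O(\alpha^4). \tag{40}$$

This extends the universal NNLO equation of state to low temperature in the normal phase. The free energy per particle is [17]

$$\frac{E_{FL}}N-\frac{\pi^2}6\frac{M^*}M\frac{T^2}{\varepsilon_F}+\dots$$

For $g=2$, the first Landau parameters $F_\ell=(M^*/M)f_\ell$ are as follows.

| | coefficient of $\alpha$ | of $\alpha^2$ | of $\alpha^3$ |
|---|---|---|---|
| $F_0^s$ | $1$ | $2-\log2$ | $\log^22+\frac{\pi^2}{12}-\frac12$ |
| $F_0^a$ | $-1$ | $\log2$ | $\frac12-\log^22-\frac{\pi^2}{12}$ |
| $F_1^s$ | $0$ | $\frac12$ | $\log2-\frac12$ |
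| $F_1^a$ | $0$ | $-\frac12$ | $3\log2-\frac32$ |

The spin susceptibility follows from $\chi_0/\chi=1+f_0^a-f_1^s$:

$$\frac{\chi_0}\chi=1-\alpha+\Big(\log2-\frac12\Big)\alpha^2+\Big(\frac32-\log2-\log^22-\frac{\pi^2}{12}\Big)\alpha^3+O(\alpha^4). \tag{41}$$

Finally, the contact density is $2\pi M$ times the derivative of the free-energy density with respect to $\log a_2$, at fixed $\sigma_2$ and $\sigma_p$. For $g=2$, the universal zero-temperature contact of Ref. [5] receives the corrections

$$\begin{aligned}\frac{\delta C_{FL}}{k_F^4}=\alpha^3\Big\{&\frac\pi{16}\sigma_2k_F^2\Big[1+\frac32s_1\alpha+2s_2\alpha^2\Big]+\frac{3p_2}{2\pi}\sigma_pk_F^2\\&-\frac{\pi^2}{12}\frac{T^2}{\varepsilon_F^2}\Big[1+\Big(3\log2-\frac32\Big)\alpha\Big]\Big\}.\end{aligned} \tag{42}$$

## 7. Conclusion

Every term in the energy of the two-component Fermi gas in two dimensions is now known at NNLO, through first order in $k_F^2R^2$. The universal part has also been extended to small deformations of the Fermi surface and to low temperature. The calculation passes three independent checks: it recovers the known third-order energy, it satisfies the forward-scattering sum rule, and its divergences cancel wherever no counterterm is available.

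The largest new effect is the suppression of the range term on the attractive branch. It could be tested by simulations that vary the effective range at fixed $a_2$.

The universal $O(\alpha^4)$ energy remains open. It contains diagrams that couple bubbles with different momenta, and these are not covered by the formulas of Sec. 3.
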